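\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathsf d}
\newcommand{\Sk}{\mathsf S}
\newcommand{\M}{\mathsf M}
\newcommand{\Pext}{\Phi_{\rm ext}}
\newcommand{\Pe}{\Phi_{\rm e}}
\newcommand{\nee}{n_{\rm e}}
\newcommand{\init}{{\rm init}}
\newcommand{\id}{{\rm id}}
\newcommand{\reg}{\,{\rm reg}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{Div}

\title{From the Vlasov--Poisson system with finite charge to incompressible flows: the case of ill-prepared data}
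\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a cold plasma with finite charge in a strong trap. For well-prepared data, Barr\'e, Chiron, Goudon and Masmoudi derived from the Vlasov--Poisson system the Incompressible Euler equations when the trap is quadratic, and the Lake Equation for more general traps. We examine ill-prepared data, which excite fast bulk and surface oscillations. For every quadratic trap, in every dimension $N\ge2$, we prove that the Euler limit persists as long as the Euler solution is smooth. We give correctors and a rate, and need no non-resonance condition. For the Lake Equation the corresponding statement is false: in dimension $N\geq3$, for every analytic radial trap whose equilibrium is a non-uniform ball, we construct cold data for which the limiting current does not solve it.
\end{abstract}

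\noindent{\small{\bf Key words.} Vlasov--Poisson system. Quasi-neutral regime. Ill-prepared data. Incompressible Euler equations. Lake equations. Modulated energy. Ponderomotive force.

\noindent{\bf MSC.} 35Q83, 35Q35, 35B25, 82D10.}

\section{Introduction}

\subsection{A cold plasma in a strong trap}

This paper deals with the limit $\eps\to0$ in the system
\begin{equation}\tag{VP}\label{VP}
\p_tf_\eps+v\cdot\nabla_xf_\eps-\frac1\eps\nabla_x\big(\Pext+\Gamma\star\rho_\eps\big)\cdot\nabla_vf_\eps=0,
\qquad \rho_\eps=\int f_\eps\,dv,
\end{equation}
for $x,v\in\R^N$. Here $\Gamma$ is the fundamental solution of $-\Delta$, the potential $\Pext$ is confining, and the total charge $\mathfrak m$ is finite. The current is $J_\eps=\int vf_\eps\,dv$. We write throughout
\[
\delta=\sqrt\eps,\qquad n=\Delta\Pext .
\]
The electrostatic energy has a unique minimizer of charge $\mathfrak m$. In the situations considered here it reads $\nee=n\mathbf 1_\Omega$, where $\Omega$ is an ellipsoid or a ball, and $n>0$ on $\bar\Omega$. For a suitable constant $C_*$, the potential $\Pe=\Pext+\Gamma\star\nee-C_*$ vanishes on $\bar\Omega$ and is positive elsewhere.

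Barr\'e, Chiron, Goudon and Masmoudi \cite{BCGM} proved that $(\rho_\eps,J_\eps)$ tends to $(\nee,\nee V)$, where $V$ solves the Lake Equation
\begin{equation}\tag{LE}\label{LE}
\p_tV+V\cdot\nabla V+\nabla p=0,\qquad\nabla\cdot(nV)=0\ \text{ in }\Omega,\qquad V\cdot\nu=0\ \text{ on }\p\Omega .
\end{equation}
For a quadratic potential
\begin{equation}\label{quad}
\Pext(x)=\frac12\sum_{j=1}^N\frac{x_j^2}{\lambda_j^2},
\end{equation}
$n$ is constant, $\Omega$ is an ellipsoid, and \eqref{LE} is the Incompressible Euler system. These are Theorems 1.2, 2.6 and 2.13 of \cite{BCGM}, in the numbering of the arXiv version. They require well-prepared data: the initial velocity must satisfy both constraints in \eqref{LE}, and the energy of the field fluctuations must tend to zero. Remark 1.3 of \cite{BCGM} leaves the other data open and points to the boundary as the obstacle.

The modulated energy method for such limits is due to Brenier \cite{Bre}. Without boundary and with a uniform background, the plasma oscillations were described by Grenier \cite{Gre}, and Masmoudi \cite{Mas} treated ill-prepared cold data. Bian and Grenier \cite{BG} recently treated ill-prepared warm data on the circle. The Euler limit on the torus has also been extended to particle systems \cite{HKI} and to Yudovich solutions \cite{BIR}. For trapped systems, the most general result we know is that of Rosenzweig and Serfaty \cite{RS}, who derive \eqref{LE} from Coulomb and Riesz particles. Their data are well prepared too.

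Ill-prepared data in a trap raise two new issues.
\begin{itemize}
\item The edge of the cloud oscillates. Besides the bulk frequency $\sqrt n/\delta$, there are surface modes (see \cite{Dub}). Their frequencies accumulate at $\sqrt{n/2}/\delta$, so that resonances and small divisors may occur.
\item If $n$ is not constant, neighboring particles oscillate at different frequencies. Their phases mix \cite{Daw}, and the wavelength drops to $\delta$ in a time of order one.
\end{itemize}
We show that the first phenomenon does not affect the limit, and that the second one does.

\subsection{Statement of the results}

Let $\QQ=\nabla\Delta^{-1}\nabla\cdot$ be the projection on gradients in $L^2(\R^N)$. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\Omega,n\,dx)$. In that space, $\PP$ is the orthogonal projection on the fields satisfying the constraints in \eqref{LE}, and $\PP^\perp=I-\PP$ is the projection on gradients. Fields on $\bar\Omega$ are extended to $\R^N$, with support in a fixed ball, by a fixed linear extension operator.

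We set $\nabla\Psi_\eps=\delta^{-1}\nabla\Gamma\star(\rho_\eps-\nee)$. Given a velocity $u$ and a displacement $\xi$, we introduce
\[
\mathscr H_\eps[u,\xi]=\frac12\iint|v-u|^2f_\eps\,dv\,dx+\frac12\int|\nabla\Psi_\eps-\QQ(\nee\xi)|^2dx+\frac1\eps\int\Pe\,\rho_\eps\,dx .
\]
The energy is $\mathscr H_\eps[0,0]$. By a \emph{solution} of \eqref{VP} we mean a weak solution which has a bounded density for each $\eps$, satisfies the local balance of charge and momentum, and whose energy never exceeds its initial value. This includes compactly supported classical solutions and smooth monokinetic ones.

We say that the data are \emph{cold} if there are $u^\init,\xi^\init\in C^\infty(\bar\Omega;\R^N)$ such that
\begin{equation}\label{cold}
\mathscr H_\eps^\init:=\mathscr H_\eps[u^\init,\xi^\init]\big|_{t=0}\longrightarrow0 .
\end{equation}
The hypothesis of \cite{BCGM} is the case $u^\init=\PP u^\init$, $\xi^\init=0$. A typical cold datum is $\nee(x)$ times a Maxwellian of vanishing temperature, centered at an arbitrary smooth velocity $u^\init(x)$.

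\begin{theorem}\label{th1}
Let $N\ge2$ and let $\Pext$ be given by \eqref{quad}. Let $u^\init,\xi^\init\in C^\infty(\bar\Omega;\R^N)$, and let $V\in C^\infty([0,T]\times\bar\Omega)$ solve the Euler system \eqref{LE} with $V(0)=\PP u^\init$. There exist a constant $C$ and, for small $\eps$, gradient fields $\xi_\eps,w_\eps$, bounded in $L^\infty(0,T;C^m(\bar\Omega))$ for every $m$, such that all solutions of \eqref{VP} satisfy
\begin{equation}\label{rate}
\sup_{0\le t\le T}\mathscr H_\eps[V+w_\eps,\xi_\eps]\le C\big(\mathscr H^\init_\eps+\sqrt\eps\big).
\end{equation}
If \eqref{cold} holds, then
\begin{itemize}
\item[i)] $\rho_\eps\to\nee$ and $J_\eps-\nee(V+w_\eps)\to0$ weakly-$\star$ as measures, uniformly on $[0,T]$;
\item[ii)] $J_\eps\to\nee V$ weakly-$\star$ as measures on $[0,T]\times\R^N$.
\end{itemize}
\end{theorem}

The correctors solve the system \eqref{osc} below. They vanish for well-prepared data. The time $T$ does not depend on the size of the oscillations, and it is arbitrary when $N=2$.

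One would like to have the same statement for the Lake Equation. It fails.

\begin{theorem}\label{th2}
Let $N\ge3$ and let $\Pext$ be confining, radial and real analytic. Assume that $\Omega$ is a ball, and that $n$ is positive and non constant on $\bar\Omega$. There exist $T>0$, fields $u^\init,\xi^\init\in C^\infty(\bar\Omega;\R^N)$, and solutions $f_\eps$ of \eqref{VP} on $[0,T]$, such that
\begin{itemize}
\item[i)] the data satisfy \eqref{cold};
\item[ii)] $\rho_\eps\to\nee$ and $J_\eps\to\nee V$ weakly-$\star$ on $[0,T]\times\R^N$, where $V=\PP u^\init$ does not depend on time;
\item[iii)] $\PP(V\cdot\nabla V)\ne0$, so that $V$ solves \eqref{LE} on no time interval.
\end{itemize}
These solutions are monokinetic. There are also data $f^\init_\eps\in C_c^\infty(\R^{2N})$ satisfying i), for which every solution satisfies ii).
\end{theorem}

An example is $\Pext=|x|^2+|x|^4$. A radial analytic function whose Laplacian is constant on a ball is quadratic, so the two theorems give the following alternative.

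\begin{coro}
Let $N\geq3$, and let $\Pext$ be confining, radial and analytic, with $\Omega$ a ball and $n>0$ on $\bar\Omega$. The limit \eqref{LE} holds for all cold data if and only if $\Pext=c|x|^2+c'$.
\end{coro}

\begin{remark}
The flow of Theorem \ref{th2} is a steady solution of
\begin{equation}\label{Bou}
\p_tV+V\cdot\nabla V+\nabla p=-\mathcal A\,\nabla\sqrt n,\qquad\p_t\mathcal A+V\cdot\nabla\mathcal A=0,\qquad\nabla\cdot(\nee V)=0,
\end{equation}
where $\mathcal A$ is the action of the oscillations per unit mass. Forces of this type are familiar in wave--mean flow theory \cite{AM,Wh}, in constrained mechanics \cite{Tak}, and in the non-isentropic low Mach number limit \cite{MS}. Drivas and Glukhovskiy \cite{DG} compute them formally for several continuum models. They find none for the anelastic limit of compressible fluids, in agreement with \cite{Mas2}. Here the force comes from the continuous spectrum of the plasma oscillations.

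We do not prove that \eqref{Bou} is the limit for general data. We also leave open the analog of Theorem \ref{th2} for $N=2$ and for non radial traps, and we do not treat the Fokker--Planck case of \cite{BCGM}.
\end{remark}

Section \ref{s2} studies the force near the equilibrium and modulates the energy around a moving cloud. Theorem \ref{th1} is proved in Section \ref{s3} and Theorem \ref{th2} in Section \ref{s4}. The Appendix constructs the approximate solution used in Section \ref{s4}.

\section{The force field near the equilibrium}\label{s2}

In this section $\Pext$ is as in one of the two theorems. Let $d$ be the distance to $\Omega$. We use the following facts from \cite[Section 3.1]{BCGM}. The potential $\Pe$ is locally $C^{1,1}$ and is comparable to $d^2$ near $\bar\Omega$. If $U$ is $C^1$, supported in a fixed ball and tangent to $\p\Omega$, then
\begin{equation}\label{tang}
|U\cdot\nabla\Pe|\le C\|U\|_{C^1}\Pe .
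\end{equation}
(Indeed $\nabla\Pe=O(d)\nabla d+O(d^2)$ and $U\cdot\nabla d=O(d)$.) In the case \eqref{quad}, the growth of $\Pext$ gives $\Pe\ge c\,d^2$ on the whole space.

\subsection{Lagrangian description}

We label the particles by $a\in\Omega$. If their positions are $X(a)$, the density is the push-forward $X_\#\nee$, and their acceleration is $-\F(X)/\eps$, where
\[
\F(X)=\big(\nabla\Pext+\nabla\Gamma\star X_\#\nee\big)\circ X .
\]
We extend $X$ to a diffeomorphism of $\R^N$, and set $\mathcal J=\det DX$ and $A=\mathcal J\,DX^{-1}DX^{-T}$. The definition gives, in $\Omega$,
\begin{gather}
DX^T\F(X)\ \text{is a gradient},\qquad \cof DX:D\F(X)=\mathcal J\,n(X)-n,\label{gauss}\\
\F(X\circ g)=\F(X)\circ g\quad\text{whenever }g_\#\nee=\nee.\label{relabel}
\end{gather}
The linearization of $\F$ at the identity will turn out to be $L\xi=\QQ(\nee\xi)|_\Omega$.

\begin{lem}\label{lemL}
The operators $\PP$ and $L$ are bounded on each $H^j(\Omega)$. The operator $L$ is symmetric and nonnegative, its kernel is the range of $\PP$, and it is an isomorphism on the gradient fields of $H^j(\Omega)$. If $n$ is constant, then $L\le n$, and on gradient fields $L$ has no essential spectrum below $n/2$.
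\end{lem}

\begin{proof}
Boundedness is the standard regularity of the Neumann and transmission problems. We have $\langle L\xi,\xi\rangle=\|\QQ(\nee\xi)\|^2_{L^2(\R^N)}$, which gives the sign, the kernel and the upper bound. To solve $L\nabla\psi=\nabla q$, extend $q$ harmonically outside $\Omega$, with a square integrable gradient and no total flux. Then $\nabla\cdot(\nee\nabla\psi)=\Delta q$ in $\R^N$ is a solvable Neumann problem for $\psi$.

Let $n$ be constant. Then $L=n$ on $\nabla H^1_0(\Omega)$. On harmonic gradients, $L\nabla\psi$ is the gradient of the single layer potential of $n\p_\nu\psi$. By the jump relations and the compactness of the Neumann--Poincar\'e operator, $L-n/2$ is compact there (see \cite{FP}).
\end{proof}

\begin{lem}\label{lemF}
Let $k>N/2+1$ be an integer. The map $\F$ is analytic from a neighborhood of the identity in $H^k(\Omega)$ to $H^k(\Omega)$. Its differential is
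\begin{equation}\label{LX}
L_X\eta=H\eta+DX^{-T}\nabla p,\qquad H=D\F(X)\,DX^{-1}=H^T,
\end{equation}
where $\nabla p\in L^2(\R^N)$ is such that
\begin{equation}\label{B}
B=\nee DX^{-1}\eta-A\nabla p\quad\text{is divergence free in }\R^N.
\end{equation}
The map $X\mapsto L_X$ is analytic with values in the bounded symmetric operators of $L^2(\Omega,n\,dx)$, and $L_\id=L$.
\end{lem}

\begin{proof}
Let $\mathbb H^j$ be the space of fields that are $H^j$ on each side of $\p\Omega$. The projection $\QQ$ is bounded on $\mathbb H^j$. The solution of $\nabla\cdot(A\nabla p)=\nabla\cdot g$ is $\nabla p=\QQ_Ag$, with
\begin{equation}\label{neu}
\QQ_A=\sum_{i\ge0}\big(-\QQ(A-I)\big)^i\,\QQ .
\end{equation}
The function $E_i=(\p_i\Gamma\star X_\#\nee)\circ X$ is determined by
\begin{equation}\label{Ei}
\nabla E_i=-\QQ_A(\nee DX^{-1}e_i),\qquad\int\nee E_i=0,
\end{equation}
where the last relation is the law of action and reaction. Thus $\nabla E_i\in\mathbb H^{k-1}$ depends analytically on $X$, and so does $\F(X)\in H^k(\Omega)$.

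A displacement $\eta$ changes the density $\rho=X_\#\nee$ by $-\nabla\cdot(\rho\,\eta\circ X^{-1})$. The resulting change of potential, composed with $X$, is $p$, and $H$ is the Hessian of the total potential at $X$. This gives \eqref{LX} and \eqref{B}. Finally $\langle DX^{-T}\nabla p_1,\eta_2\rangle=\int A\nabla p_1\cdot\nabla p_2$ is symmetric.
\end{proof}

\subsection{Modulated energy around a moving cloud}

We combine the functional of \cite{BCGM} with the one used by Duerinckx and Serfaty \cite[Appendix]{Ser} around Euler--Poisson flows. The confinement term is transported with the cloud. This is why no boundary layer has to be constructed.

Let $X(t)$ be diffeomorphisms of $\R^N$, of class $C^2$ in $(t,a)$, equal to the identity outside a fixed ball. Let $U(t)$ be a smooth compactly supported field with $\nabla\cdot(\nee U)=0$, and let $\mathsf D_t=\p_t+U\cdot\nabla$. We define $\rho^{\rm a}=X_\#\nee$, $u^{\rm a}=(\mathsf D_tX)\circ X^{-1}$, and
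\begin{gather*}
\mathcal H=\frac12\iint|v-u^{\rm a}|^2f_\eps+\frac1{2\eps}\int|\nabla\Gamma\star(\rho_\eps-\rho^{\rm a})|^2+\frac1\eps\int(\Pe\circ X^{-1})\,\rho_\eps,\\
\mathcal E=\mathsf D_t^2X+\frac1\eps\big(\F(X)-DX^{-T}\nabla\Pe\big)\quad\text{on }\R^N .
\end{gather*}

\begin{prop}\label{stab}
Assume that $\|Du^{\rm a}\|_\infty\le C_0$, $|U\cdot\nabla\Pe|\le C_0\Pe$ and $|\mathcal E|^2\le C_0(\varrho+\Pe/\eps)$ on $[0,T]$, for some number $\varrho\geq0$. Then $\mathcal H(t)\le C(\mathcal H(0)+\varrho)$, where $C$ depends only on $C_0$, $T$, $N$ and $\mathfrak m$.
\end{prop}

\begin{proof}
The difference between $\mathcal H$ and the energy is affine in $(\rho_\eps,J_\eps)$. The following computation, integrated from $t=0$, therefore uses only the balance laws and the energy inequality. Let $\varphi=\Gamma\star(\rho_\eps-\rho^{\rm a})$. Since $\p_t\rho^{\rm a}+\nabla\cdot(\rho^{\rm a}u^{\rm a})=0$, we find
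\begin{align*}
\frac{d\mathcal H}{dt}\le{}&-\iint(v-u^{\rm a})\cdot(\mathcal E\circ X^{-1})f_\eps-\iint Du^{\rm a}:(v-u^{\rm a})^{\otimes2}f_\eps\\
&+\frac1\eps\int Du^{\rm a}:\Big(\nabla\varphi^{\otimes2}-\frac12|\nabla\varphi|^2I\Big)+\frac1\eps\int\big((U\cdot\nabla\Pe)\circ X^{-1}\big)\rho_\eps .
\end{align*}
The right-hand side is at most $C(\mathcal H+\varrho)$, and the Gr\"onwall lemma applies.
\end{proof}

\begin{lem}\label{compare}
At a given time, let $X=\id+\delta\xi$ with $\xi$ bounded in $C^2$, and let $\|u-u^{\rm a}\|_\infty\le C\delta$. Then $\mathcal H\le C(\mathscr H_\eps[u,\xi]+\delta)$ and $\mathscr H_\eps[u,\xi]\le C(\mathcal H+\delta)$.
\end{lem}

\begin{proof}
The kinetic terms are compared directly. Let $S$ be a strip of width $C\delta$ around $\p\Omega$. We have
\[
\delta^{-1}\nabla\Gamma\star(\rho^{\rm a}-\nee)=\QQ\int_0^1(\id+s\delta\xi)_\#(\nee\xi)\,ds .
\]
The integrand differs from $\nee\xi$ by $O(1)$ in $S$ and by $O(\delta)$ elsewhere, hence by $O(\sqrt\delta)$ in $L^2$. This compares the field terms.

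Each of $\Pe$ and $\Pe\circ X^{-1}$ is bounded by a constant times the other one, plus $C\delta^2\mathbf 1_S$. It remains to bound the charge in $S$. Take a cut-off $\chi\geq\mathbf 1_S$ at scale $\delta$, so that $\|\nabla\chi\|_{L^2}\le C\delta^{-1/2}$. Then
\[
\int_S\rho_\eps\le\int\chi\rho^{\rm a}+C\delta^{-1/2}\|\nabla\varphi\|_{L^2}\le C\delta+\frac C\eps\|\nabla\varphi\|^2_{L^2},
\]
and the last term has just been estimated.
\end{proof}

\section{Asymptotic analysis for a quadratic potential}\label{s3}

Here $n$ is constant. We write
\[
\F(\id+\delta\xi)=\delta L\xi+\delta^2F(\xi,\xi)+O(\delta^3),
\]
with $F$ bilinear and symmetric. By Lemma \ref{lemF}, the form $\langle F(\xi_1,\xi_2),\xi_3\rangle$ is symmetric in its three arguments, and
\begin{equation}\label{FL2}
\|F(\xi_1,\xi_2)\|_{L^2}\le C\|\xi_1\|_{H^k}\|\xi_2\|_{L^2}.
\end{equation}
Two identities will be useful. For smooth $\xi$, and for smooth $V=\PP V$,
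\begin{equation}\label{two}
\PP F(\xi,\xi)=-\PP(D\xi^TL\xi),\qquad\langle L\xi,V\cdot\nabla\xi\rangle=-\langle F(V,\xi),\xi\rangle .
\end{equation}
The first one is the second order term in the first statement of \eqref{gauss}. For the second one, differentiating \eqref{relabel} along the flow of $V$ gives $L(V\cdot\nabla\xi)+2F(V,\xi)=V\cdot\nabla L\xi$. We take the scalar product with $\xi$ and integrate by parts.

\subsection{Polynomial fields on the ellipsoid}

We need Sobolev norms that are preserved by the linear oscillations. The statement on $L$ in the next lemma goes back to Ferrers \cite{Fer}.

\begin{lem}\label{poly}
If $\xi_1,\xi_2$ are polynomial fields of degrees $l_1,l_2$, then $L\xi_1$ and $F(\xi_1,\xi_2)$ are polynomial, of degrees at most $l_1$ and $l_1+l_2-1$.
\end{lem}

\begin{proof}
For $a\in\Omega$ and a unit vector $e$, let $r_-<0<r_+$ be the roots of the quadratic equation $a+re\in\p\Omega$. Their sum is affine in $a$ and their product is quadratic in $a$. Put $Y_{a,r,e}=(Y(a+re)-Y(a))/r$. We use polar coordinates around $a$, and average the result with its image under $(r,e)\mapsto(-r,-e)$. As $\nabla\Gamma$ is odd and homogeneous of degree $1-N$, we get
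\[
\F(\id+Y)(a)=\nabla\Pext(a+Y(a))-\frac n2\int_{\mathbb S^{N-1}}\Big(\int_0^{r_+}+\int_0^{r_-}\Big)\nabla\Gamma(e+Y_{a,r,e})\,dr\,de .
\]
If $Y$ has degree $l$, then $Y_{a,r,e}$ has degree $l-1$ in $(a,r)$. Expand in powers of $Y$. The integration in $r$ adds one to the degree and produces a symmetric polynomial in $r_\pm$, hence a polynomial in $a$ of the announced degree.
\end{proof}

Let $\mathcal P_l$ be the space of polynomial fields of degree $l$ that are orthogonal to those of lower degree. Being symmetric, $L$ preserves each $\mathcal P_l$. So do its spectral projections, and in particular $\PP$. Let $\mathcal D$ be the operator equal to $1+l(l+N)$ on $\mathcal P_l$, and set $|g|_m=\|\mathcal D^mg\|_{L^2}$. By Markov's inequality, these norms define the topology of $C^\infty(\bar\Omega)$. A commuting Legendre operator of this kind is used in \cite{CV} for inertial waves in an ellipsoid.

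\begin{lem}\label{comm}
If $V$ is smooth and tangent to $\p\Omega$, then $|[\mathcal D^m,V\cdot\nabla]g|_0\le C|g|_m$. If $\xi_0$ is polynomial, then $|F(\xi_0,g)|_m\le C|g|_m$.
\end{lem}

\begin{proof}
Map $\Omega$ linearly onto the unit ball, with variable $z$, and consider the sphere $\mathbb S^{N+1}=\{(z,z')\in\R^N\times\R^2:|z|^2+|z'|^2=1\}$. Its uniform measure projects onto a multiple of the Lebesgue measure of the ball. Averaging over the rotations of $z'$ maps polynomials to polynomials in $z$, without increasing the degree. Hence the components of the elements of $\mathcal P_l$ lift to spherical harmonics of degree $l$, and $\mathcal D$ lifts to $1-\Delta_{\mathbb S^{N+1}}$.

Since $V$ is tangent, $V\cdot z=(1-|z|^2)q(z)$ with $q$ smooth. Thus $V$ lifts to the smooth field $(V,-qz')$ of the sphere, and the first claim is the usual commutator estimate there.

The operator $F(\xi_0,\cdot)$ is bounded on $L^2$, is symmetric, and raises the degree by a bounded amount. Its matrix in the decomposition $\bigoplus\mathcal P_l$ is therefore banded, which gives the second claim.
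\end{proof}

\subsection{A priori estimates on the oscillations}

Let $\Pi$ be the spectral projection of $L$ on $[0.36\,n,n]$, and let $\Pi_0=\PP^\perp-\Pi$. By Lemma \ref{lemL}, $\Pi_0$ has finite rank. It preserves each $\mathcal P_l$, so its range consists of polynomials. The point of this splitting is that three frequencies $\omega_i\in[0.6\sqrt n,\sqrt n]$ are never resonant:
\begin{equation}\label{gap}
0.2\sqrt n\le|\pm\omega_1\pm\omega_2\pm\omega_3|\le3\sqrt n .
\end{equation}
We remove the interactions between such modes and keep all the others, by setting
\[
F_\flat(\xi)=\PP^\perp F(\xi,\xi)-\Pi F(\Pi\xi,\Pi\xi)=\Pi_0F(\xi,\xi)+\Pi F(\Pi_0\xi,\xi+\Pi\xi)
\]
for gradient fields $\xi$. Each remaining term involves a mode in the range of $\Pi_0$. By \eqref{FL2}, symmetry and Lemma \ref{comm},
\begin{equation}\label{tame}
|F_\flat(\xi)|_m\le C_m|\xi|_0|\xi|_m .
\end{equation}
Moreover $F_\flat$ is the gradient of the cubic form $\frac13\langle F_\flat(\xi),\xi\rangle$. The correctors $(\xi,w)=(\xi_\eps,w_\eps)$ are the gradient fields that solve
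\begin{equation}\label{osc}
\left\{\begin{aligned}
&\p_t\xi+\PP^\perp(V\cdot\nabla\xi)=w/\delta,&&\xi(0)=\PP^\perp\xi^\init,\\
&\p_tw+\PP^\perp(V\cdot\nabla w)=-L\xi/\delta-F_\flat(\xi),\qquad&&w(0)=\PP^\perp u^\init.
\end{aligned}\right.
\end{equation}

\begin{prop}
For small $\delta$, \eqref{osc} has a solution on $[0,T]$. All the derivatives $(\delta\p_t)^i(\xi,w)$ are bounded in $C^\infty(\bar\Omega)$, uniformly in $t$ and $\delta$.
\end{prop}

\begin{proof}
The estimates below hold for the Galerkin approximations in $\bigoplus_{l\le l_0}\mathcal P_l$, and existence follows by compactness. Let $\mathsf E_m=\langle L\mathcal D^m\xi,\mathcal D^m\xi\rangle+\langle\mathcal D^mw,\mathcal D^mw\rangle$, which is equivalent to $|\xi|_m^2+|w|_m^2$. The terms in $1/\delta$ cancel in $\mathsf E_m'$. We treat the transport terms with Lemma \ref{comm}, the second identity in \eqref{two} and \eqref{FL2}. With \eqref{tame}, we obtain
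\begin{equation}\label{Em}
\mathsf E_m'\le C_m\big(1+\sqrt{\mathsf E_0}\big)\mathsf E_m .
\end{equation}
For $m=0$ we replace $w$ by $\delta\p_t\xi+\delta\PP^\perp(V\cdot\nabla\xi)$ in the term $\langle F_\flat(\xi),w\rangle$. This gives
\[
\frac d{dt}\Big(\mathsf E_0+\frac{2\delta}3\langle F_\flat(\xi),\xi\rangle\Big)\le C\mathsf E_0+C\delta\,\mathsf E_0\sqrt{\mathsf E_1}.
\]
Let $K=e^{CT}\mathsf E_0(0)+1$. As long as $\mathsf E_0\le K$, \eqref{Em} bounds $\mathsf E_1$, so that $\mathsf E_0\le e^{CT}\mathsf E_0(0)+C(K)\delta$. For small $\delta$, the bound $\mathsf E_0\le K$ therefore holds on $[0,T]$. Then \eqref{Em} bounds every $\mathsf E_m$, and the equations bound the time derivatives.
\end{proof}

\subsection{Passing to the limit: proof of Theorem \ref{th1}}

In this subsection, $O(\delta^i)$ is meant in $C^\infty$, together with all the derivatives $\delta\p_t$.

We first compensate for the removed interactions by a normal form. For $Z=(\xi,w)$, let $\mathsf AZ=(w,-L\xi)$ and $\mathsf Q(Z)=(0,\Pi F(\Pi\xi,\Pi\xi))$. The group $e^{s\mathsf A}$ is bounded on pairs of gradients in every norm $|\cdot|_m$. Choose a real Schwartz function $\kappa$ such that $i\lambda\int\kappa(s)e^{i\lambda s}ds=-1$ for $0.2\sqrt n\le|\lambda|\le3\sqrt n$, and set
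\[
\mathcal N(Z)=\int_\R\kappa(s)\,e^{-s\mathsf A}\mathsf Q(e^{s\mathsf A}Z)\,ds .
\]
For polynomial $Z$, the function $s\mapsto e^{-s\mathsf A}\mathsf Q(e^{s\mathsf A}Z)$ is a finite sum of exponentials whose frequencies satisfy \eqref{gap}. Hence $d\mathcal N(Z)\mathsf AZ-\mathsf A\mathcal N(Z)=-\mathsf Q(Z)$, and this extends to smooth $Z$ by density. Along the solution of \eqref{osc}, the two components of $\mathcal N(Z)$ thus satisfy
\[
\delta\p_t\mathcal N_1=\mathcal N_2+O(\delta),\qquad\delta\p_t\mathcal N_2=-L\mathcal N_1-\Pi F(\Pi\xi,\Pi\xi)+O(\delta).
\]
With $p$ the pressure of the Euler flow, we define
\[
X=\id+\delta\xi+\delta^2\big(\mathcal N_1+L^{-1}\nabla p\big),\qquad U=V-\delta\,\PP\big(2V\cdot\nabla\xi+D\xi^Tw\big).
\]
In $\Omega$, the first equation of \eqref{osc} gives
\[
\mathsf D_tX=V+w+\delta\mathcal N_2-\delta\,\PP\big(V\cdot\nabla\xi+D\xi^Tw\big)+O(\delta^2).
\]
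We apply $\mathsf D_t$ once more. Since $Dw^Tw$ is a gradient, the first identity in \eqref{two} yields
\[
\delta\p_t\PP\big(V\cdot\nabla\xi+D\xi^Tw\big)=\PP(V\cdot\nabla w)+\PP F(\xi,\xi)+O(\delta).
\]
This step shows that the oscillations exert no force on $V$, and it involves no divisor. Collecting the terms, we obtain
\[
\mathsf D_t^2X=-\nabla p-\frac{L\xi}\delta-L\mathcal N_1-F(\xi,\xi)+O(\delta)=-\frac1\eps\F(X)+O(\delta)\quad\text{in }\Omega .
\]

We extend $X-\id$ and $U$ to $\R^N$. Then $Du^{\rm a}$ is bounded, $u^{\rm a}=V+w+O(\delta)$, and \eqref{tang} applies to $U$. The error $\mathcal E$ is continuous, and is $O(\delta)$ in $\Omega$.

Outside $\Omega$, the gradient of $\mathcal E$ is bounded by $C/\delta$. This is clear for $\mathsf D_t^2X$. The field $\F(X)-DX^{-T}\nabla\Pe$ vanishes when $X=\id$, and by \eqref{Ei} its gradient is bounded by $C\delta$. Consequently
\[
|\mathcal E|^2\le C(\delta+d/\delta)^2\le C(\eps+\Pe/\eps).
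\]
Proposition \ref{stab} gives $\mathcal H(t)\le C(\mathcal H(0)+\eps)$. Lemma \ref{compare}, used at the times $0$ and $t$, turns this into \eqref{rate}. Note that $\QQ(\nee\PP\xi^\init)=0$.

Assume now \eqref{cold}. By \eqref{rate}, $\rho_\eps-\nee=O(\delta)$ in $\dot H^{-1}$ and $J_\eps-\rho_\eps(V+w)\to0$ in $L^1$, uniformly in time. This proves i). Finally $w=\delta\p_t\xi+O(\delta)$ tends weakly to zero, which proves ii). \qed

\section{Asymptotic analysis for a non-uniform equilibrium}\label{s4}

We now prove Theorem \ref{th2}. We construct a rotating flow whose centrifugal force is balanced by the pressure of a radial wave. The wave reaches a steepness of order one, and its velocity gradient is of order $t/\delta$. Proposition \ref{stab} would therefore lose a factor $e^{Ct^2/\delta}$.

We use instead that the wave is nearly one-dimensional, and show that perturbations lose only angular derivatives. This loss is absorbed by analyticity in the angles, as in boundary layer theory \cite{SC}. As in \cite{Gre2}, we then combine an expansion of high order with a linear estimate. As in \cite{CM}, we solve backwards in time.

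\subsection{The limiting flow and an approximate solution}

Let $r=|a|$, $e_r=a/r$ and $\omega=\sqrt n$. Fix a closed spherical shell $\Sigma\subset\Omega\setminus\{0\}$ on which $\p_r\omega\neq0$. Let $\Sk a=(-a_2,a_1,0,\dots,0)$. Take a radial function $\chi\not\equiv0$, smooth and supported inside $\Sigma$, and set
\[
\Lambda=\chi^2,\qquad V=\Lambda\Sk a,\qquad b=\chi\Big(1-\frac{4\chi\,\p_r\chi}{\omega\,\p_r\omega}|\Sk a|^2\Big)^{1/2}.
\]
We take $\chi$ so small that the fraction times $|\Sk a|^2$ has norm at most $1/2$ in the space $L^\infty$ with radius $1$ defined below. These choices ensure that
\begin{equation}\label{balance}
\Lambda|\Sk a|^2\nabla\Lambda+\tfrac12\omega b^2\nabla\omega=\tfrac12\omega\chi^2\nabla\omega\quad\text{is a gradient.}
\end{equation}
Thus $V$ and $\mathcal A=\omega b^2/2$ solve \eqref{Bou}. On the other hand $V\cdot\nabla V=-\frac12\Lambda^2\nabla|\Sk a|^2$. It is not a gradient, since $\nabla\Lambda^2$ and $\nabla|\Sk a|^2$ are not everywhere parallel when $N\geq3$. This is item iii) of the theorem.

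We use the fast time $\tau=t/\delta\ge1$. We write $h=1/\tau$, so that $\delta=th\le h$ for $t\le1$, and a prime stands for $\p_\tau$.

All the unknowns are \emph{axisymmetric}, that is, equivariant under the rotations $e^{s\Sk}$. For such an $X$, we have $e^{t\Lambda\Sk}X=X\circ g$, where $g(a)=e^{t\Lambda\Sk}a$ preserves $\nee$. By \eqref{relabel}, $e^{t\Lambda\Sk}X$ solves Newton's equations if and only if
\begin{equation}\label{red}
\dd^2X+\F(X)=0,\qquad\text{where }\dd=\p_\tau+\delta\Lambda\Sk .
\end{equation}
We also set
\[
\M=e^{-t\Lambda\Sk}D(e^{t\Lambda\Sk}X)=DX+t\,\Sk X\otimes\nabla\Lambda .
\]
Since $\Sk X=DX\,\Sk a$, we have $\M^TDX^{-T}\nabla p=\nabla p$ for every axisymmetric function $p$.

\paragraph{Norms.}
Let $\mathsf T_i$ be the generators of the action of $SO(N)$ on tensor fields. For a rotation invariant normed space $E$ and a radius $\sigma>0$, we set
\[
\|g\|_{E,\sigma}=\sum_I\frac{\sigma^{|I|}}{|I|!}\|\mathsf T^Ig\|_E,\qquad\|g\|_{j,m}=\sum_{i\le m}\p_\sigma^i\|g\|_{H^j,\sigma},
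\]
where $I$ runs over all words. Note that $\sum_i\|\mathsf T_ig\|_{E,\sigma}=\p_\sigma\|g\|_{E,\sigma}$. Hence an angular derivative costs one unit of $m$.

By the Leibniz rule, a bounded multilinear map that commutes with rotations obeys the same bound in these norms, coefficient by coefficient in $\sigma$. This applies to products, derivatives, $\PP$, $\QQ$, $L$, radial multipliers in space or frequency, and an extension operator defined by radial reflections. By summing power series, it also applies to $n(X)$, $\nabla\Pext(X)$, $DX^{-1}$ and $\QQ_A$. We can therefore compute with these norms as with ordinary Sobolev norms.

Fix an integer $k>N/2+2$. For a coefficient $g$, the notation $g=O(\lambda)$ now means $\|\nabla^jg\|_{L^\infty,1}\le C\lambda\tau^j$ for $j\le k+1$. Perturbations will be measured with radii $\sigma\le1/2$. We call \emph{profile} a function $\pi(t,a,\theta)$ that is $2\pi$-periodic in $\theta$, is supported in $\Sigma$, and has all its derivatives $(t\p_t)^i\nabla^j\p_\theta^l$ bounded in $\|\cdot\|_{L^\infty,1}$. We write $\pi^\flat=\pi(t,a,\omega\tau)$.

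\begin{prop}\label{wkb}
There is $t_0>0$ with the following property. For every $\mu\geq3$ there is $\tau_*$ such that, for small $\delta$ and $\tau_*\le\tau\le t_0/\delta$, there exist axisymmetric $X$, $\zeta$, $p_\zeta$, the last two supported in $\Sigma$, which satisfy:
\begin{itemize}
\item[a)] $X=a+\delta s\,e_r+O(\delta h)$ with $s=b\sin\omega\tau$, and $\zeta=b\cos(\omega\tau)e_r+O(h)$. These relations can be differentiated twice in $\tau$.
\item[b)] $\dd^2X+\F(X)=\delta\mathcal R$ with $\mathcal R=O(h^\mu)$.
\item[c)] $\dd^2\zeta+H\zeta+DX^{-T}\nabla p_\zeta=O(h^3)$, and $B_\zeta=nDX^{-1}\zeta-A\nabla p_\zeta$ satisfies $\nabla\cdot B_\zeta=O(h^3)$.
\item[d)] $p_\zeta=h\pi_1^\flat+O(h^2)$ and $B_\zeta=h\pi_2^\flat+O(h^2)$, where $\pi_1,\pi_2$ are profiles that are odd in $\theta$.
\end{itemize}
The constants do not depend on $\mu$.
\end{prop}

The proof is in the Appendix. From now on $X$ is this approximate solution. With $\gamma=\delta\p_rs=t\,b\,\p_r\omega\cos\omega\tau+O(\delta)$, items a) and b) give
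\begin{gather}
DX=I+\gamma\,e_r\otimes e_r+O(\delta),\qquad H=\frac{n\gamma}{1+\gamma}\,e_r\otimes e_r+O(\delta),\label{struct}\\
\M=I+t\,\zeta\otimes\nabla\omega+t\,\Sk a\otimes\nabla\Lambda+O(\delta),\qquad\dd\M=t\,\dd\zeta\otimes\nabla\omega+O(\delta).\label{structM}
\end{gather}
As $A-I=O(t)$, for small $t$ the series \eqref{neu} converges in the norms $\sum_{i\le j}\tau^{-i}\|\nabla^i\cdot\|$ for $j\le k$, taken on each side of $\p\Omega$. For $j\le k-1$ this remains true after a perturbation of $X$ that is small in $\|\cdot\|_{k,0}$, uniformly in $\tau$. The proof of Lemma \ref{lemF} then shows two things:
\begin{itemize}
\item $L_X$ is bounded by $C\tau^j$ for $\|\cdot\|_{j,m}$, when $j\le k$ and $m\le k+1$;
\item $\F$ is analytic, and bounded by $C\tau^k$, on a complex ball of fixed radius around $X$ for $\|\cdot\|_{k,0}$.
\end{itemize}

\subsection{A useful estimate on the linearized force}

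In this subsection and the next one, $\|g\|=\|g\|_{0,k}$, while $\|g\|_{\pm1}=\|g\|_{\pm1,k}$. For any norm of this type we set $\|g\|^+=\|g\|+\p_\sigma\|g\|$. Let $\chi_1$ be a radial cut-off, equal to $1$ near $\Sigma$ and supported in $\Omega\setminus\{0\}$. We write $B_r=B\cdot e_r$ and $\nabla_\perp=\nabla-e_r\p_r$.

Although $DX-I$ is of order $t$, the next lemma shows that $L_X-L$ is of order $\delta$, at the price of one angular derivative.

\begin{lem}\label{null}
With the notation \eqref{LX}--\eqref{B}, we have $\|\chi_1p\|_1\le C\|\eta\|$, $\|\chi_1\nabla_\perp p\|_1\le C\|\eta\|^+$, and
\[
\|L_X\eta-L\eta\|+\big\|B-\big(\nee\eta-\QQ(\nee\eta)-\gamma\nabla_\perp p\big)\big\|\le C\delta\|\eta\|^+ .
\]
\end{lem}

\begin{proof}
We normalize $p\in L^{2N/(N-2)}$. By \eqref{neu}, $\|(\nabla p,B)\|\le C\|\eta\|$, and the same holds for $\|\cdot\|^+$. The first two bounds follow, since $\nabla_\perp p$ is a combination of the $\mathsf T_ip$. As $B$ is divergence free, $\p_rB_r$ is a combination of $B$ and its angular derivatives. Hence also $\|\chi_1B_r\|_1\le C\|\eta\|^+$.

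Let $\approx$ denote equality up to a term bounded by $C\delta\|\eta\|^+$. By \eqref{struct},
\[
(1+\gamma)B_r\approx\nee\eta_r-\p_rp,\qquad B_\perp\approx\nee\eta_\perp-(1+\gamma)\nabla_\perp p .
\]
Therefore
\[
L_X\eta\approx\nabla p+\gamma B_re_r,\qquad\nee\eta\approx(\nabla p+\gamma B_re_r)+(B+\gamma\nabla_\perp p).
\]
The radial derivative of $s$ is the only large one. The above $H^1$ bounds thus give
\[
\gamma B_re_r\approx\delta\nabla(sB_r),\qquad\gamma\nabla_\perp p\approx\delta\,\nabla\cdot\big[s(\nabla_\perp p\otimes e_r-e_r\otimes\nabla_\perp p)\big].
\]
The first right-hand side is a gradient. The second one is divergence free, because the tensor is antisymmetric. So the above splitting of $\nee\eta$ is, up to $\approx$, its Helmholtz decomposition in $\R^N$. Both claims follow.
\end{proof}

\subsection{Linear stability}

\begin{prop}\label{lin}
There exist $t_1\le t_0$, $c_1$ and $C_1$, independent of $\mu$, such that the following holds for $\mu\ge C_1$ and small $\delta$. Let $\tau_1=t_1/\delta$, and take the radius $\sigma(\tau)=1/4+c_1\delta\tau\le1/2$. For axisymmetric $f$, the solution of
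\[
\dd^2\eta+L_X\eta=f\ \text{ on }[\tau_*,\tau_1],\qquad\eta(\tau_1)=\eta'(\tau_1)=0,
\]
satisfies
\[
\sup_\tau\tau^{\mu-C_1}\|(\eta,\eta')\|_{k,0}\le C_\mu\sup_\tau\tau^\mu\|f\|_{k,0}.
\]
\end{prop}

\begin{proof}
For fixed $\delta$ this is a linear differential equation with bounded coefficients. By projecting $f$ on finitely many spherical harmonics, we may assume that all the norms below are finite.

We split $\eta=W+\eta_g$, with $W=\PP\eta$. Lemma \ref{null} alone only gives $\|W''\|\le C\delta\|\eta\|^++\dots$, which allows an exponential growth on times $\tau\sim1/\delta$. We shall control $W$ through the conservation of circulation and of wave action.

\medskip\noindent\emph{Step 1. The gradient part.}
Let $\mathcal U_g$ be the norm of $(\eta_g,\eta_g')$ built, like $\|\cdot\|$, on the energy norm $(\langle L\eta_g,\eta_g\rangle+\langle\eta_g',\eta_g'\rangle)^{1/2}$. The flow of $\eta_g''+L\eta_g=0$ preserves it. By Lemma \ref{null},
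\begin{equation}\label{st1}
|\mathcal U_g'|\le C\|f\|+C\delta\|(\eta,\eta')\|^+ .
\end{equation}

\noindent\emph{Step 2. Circulation.}
Let $\mathbf c=\M^T\dd\eta-(\dd\M)^T\eta$. Differentiating b) with respect to $a$ in the fixed frame gives $\dd^2\M+H\M=O(h^3)$. Since $H$ is symmetric and $\Sk$ is antisymmetric,
\begin{equation}\label{kelvin}
\mathbf c'=\M^Tf-\nabla p+O(h^3)\eta .
\end{equation}
Hence $K=\PP\mathbf c$ satisfies $\|K'\|\le C\|f\|+Ch^3\|\eta\|$.

Let $\alpha=\zeta\cdot\dd\eta-\dd\zeta\cdot\eta$. An axisymmetric gradient is orthogonal to $\Sk a$, so $\Sk a\cdot\eta'=\Sk a\cdot W'$. Then \eqref{structM} gives
\[
W'+t\,\PP\big((\Sk a\cdot W')\nabla\Lambda\big)=K-t\,\PP(\alpha\nabla\omega)+\PP\big(O(\delta)(\eta,\eta')\big).
\]
For $t_1$ small we obtain a first, crude bound, which also holds for $\|\cdot\|^+$:
\begin{equation}\label{crude}
\|W'\|\le C\big(\|K\|+\|\eta\|+\|\eta_g'\|\big).
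\end{equation}
To refine it, write $n\alpha=g-\Delta g$ in $\R^N$, so that $\|g\|_1\le C\|n\alpha\|_{-1}$. Up to a gradient, $\chi_1n^{-1}\nabla\omega\,\Delta g$ involves only $\nabla g$ and angular derivatives of $\nabla g$: one integrates by parts in $r$ the term $\p_r^2g$. Thus $\|\PP(\alpha\nabla\omega)\|\le C\|n\alpha\|^+_{-1}$, and
\begin{equation}\label{fine}
\|W'\|\le C\big(\|K\|+t\|n\alpha\|_{-1}^++\delta\|(\eta,\eta')\|\big).
\end{equation}

\noindent\emph{Step 3. Wave action.}
We have $\alpha'=\zeta\cdot\dd^2\eta-\dd^2\zeta\cdot\eta$. We use \eqref{LX}, \eqref{B} and c). The terms containing $H$, and those containing $A\nabla p\cdot\nabla p_\zeta$, cancel, and we get
\begin{equation}\label{action}
n\alpha'=n\zeta\cdot f+\nabla\cdot(p_\zeta B-pB_\zeta)+O(h^3)(\eta,\chi_1p).
\end{equation}
We shall apply a low frequency cut-off to this identity. Let $\Pi_\tau$ be a smooth radial Fourier multiplier at scale $\tau$, equal to $1$ for frequencies below $c\tau/2$ and to $0$ above $c\tau$, where $8c=\min_\Sigma|\p_r\omega|$. For a profile $\pi$ with zero mean in $\theta$, we claim that
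\begin{equation}\label{mix}
\|\Pi_\tau(\pi^\flat g)\|\le Ch\|g\|_1 .
\end{equation}
Indeed, $\|(1-\Pi_\tau)g\|\le Ch\|g\|_1$, and $\Pi_\tau(\pi^\flat\,\Pi_\tau g)=\Pi_\tau(\Pi_{4\tau}\pi^\flat\;\Pi_\tau g)$. By non-stationary phase, the Fourier transform of $\pi^\flat$ is smaller than any power of $h$ at frequencies below $4c\tau$. Hence $\|\Pi_{4\tau}\pi^\flat\|_{L^\infty,1}\le Ch$, which proves \eqref{mix}.

By d) and Lemma \ref{null}, the flux in \eqref{action} is
\[
p_\zeta B-pB_\zeta=h\pi_1^\flat\,nW+h\pi_1^\flat\big(n\eta_g-L\eta_g\big)-h\pi_1^\flat\gamma\nabla_\perp p-h\pi_2^\flat\,p ,
\]
up to a term bounded by $Ch^2\|\eta\|+Ch\delta\|\eta\|^+$. We examine the last three terms first.
\begin{itemize}
\item The field $n\eta_g-L\eta_g$ is divergence free in $\Omega$, and its curl is $\nabla n\wedge\eta_g$. Its $H^1$ norm near $\Sigma$ is thus at most $C\|\eta\|$. The same holds for $p$. By \eqref{mix}, the second and the fourth terms contribute $Ch^2\|\eta\|$ after applying $\Pi_\tau$.
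\item The profile $\pi_1\cos\theta$ is odd, so it has zero mean. By \eqref{mix} and Lemma \ref{null}, the third term contributes $Ch^2t\|\eta\|^+=Ch\delta\|\eta\|^+$.
\end{itemize}
For the first term we integrate by parts in time. Let $q$ be a profile with $\omega\p_\theta q=\pi_1$. Then $h\pi_1^\flat nW-(hq^\flat nW)'$ is bounded by $Ch^2\|W\|+Ch\|W'\|$. We therefore introduce
\[
\mathfrak a=\Pi_\tau\big(n\alpha-\nabla\cdot(hq^\flat nW)\big).
\]
The multiplier $\Pi_\tau'$ is of size $h$ and lives at frequencies of size $\tau$. It thus maps $L^2$ to $H^{-1}$ with norm $Ch^2$, and $H^{-1}$ to itself with norm $Ch$. We arrive at
\begin{gather}
\|n\alpha-\mathfrak a\|_{-1}\le Ch\|(\eta,\eta')\|,\label{st3a}\\
\|\mathfrak a'\|_{-1}\le C\big(\|f\|+h^2\|(\eta,\eta')\|+h\delta\|\eta\|^++h\|W'\|\big),\label{st3b}
\end{gather}
and \eqref{st3a} also holds for $\|\cdot\|^+$.

\medskip\noindent\emph{Step 4. The basic estimate.}
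Consider
\[
\mathcal U(\tau,\sigma)=\mathcal U_g+\|W\|+\tau\|K\|+\tau\|\mathfrak a\|_{-1}.
\]
By \eqref{crude}, $\|(\eta,\eta')\|\le C\mathcal U$ and $\|(\eta,\eta')\|^+\le C(\mathcal U+\p_\sigma\mathcal U)$. By \eqref{fine} and \eqref{st3a}, $\|W'\|\le Ch\,\mathcal U+C\delta\,\p_\sigma\mathcal U$. Together with \eqref{st1}, \eqref{kelvin} and \eqref{st3b}, this gives
\[
|\p_\tau\mathcal U|\le C_2h\,\mathcal U+c_1\delta\,\p_\sigma\mathcal U+C\tau\|f\|,
\]
where $C_2$ and $c_1$ do not depend on $\mu$. We reduce $t_1$ so that $c_1t_1\le1/4$. Along $\sigma=\sigma(\tau)$, and backwards in time, the term $\p_\sigma\mathcal U$ is absorbed. Since $\mathcal U(\tau_1)=0$,
\begin{equation}\label{L2}
\|(\eta,\eta')(\tau)\|_{0,k}\le C\int_\tau^{\tau_1}(\bar\tau/\tau)^{C_2}\,\bar\tau\,\|f(\bar\tau)\|_{k,0}\,d\bar\tau .
\end{equation}

\noindent\emph{Step 5. Radial derivatives.}
Normalize $\sup\tau^\mu\|f\|_{k,0}=1$. We say that a quantity is \emph{controlled} if it is at most $C_\mu\tau^{C-\mu}$, with an exponent $C$ independent of $\mu$. For large $\mu$, this property is preserved by multiplication by fixed powers of $\tau$. It is also preserved by integration over $[\tau,\tau_1]$, since $\sigma$ is increasing.

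By \eqref{L2}, $\|(\eta,\eta')\|_{0,k}$ is controlled. Let $j+m=k$ with $j\geq1$, and assume that $\|(\eta,\eta')\|_{j-1,m+1}$ is controlled. We show that $\mathcal Z=\|(\eta,\eta')\|_{j,m}$ is controlled. We use the inequality
\begin{equation}\label{divcurl}
\|g\|_{j,m}\le C\big(\|\nabla\cdot g\|_{j-1,m}+\|\curl g\|_{j-1,m}+\|g\|_{j-1,m+1}\big).
\end{equation}
It follows from interior regularity near the origin. Elsewhere, $\p_rg$ is a combination of $\nabla\cdot g$, $\curl g$, $g$ and angular derivatives of $g$.

Let $g=L_X\eta$, so that $\|g\|_{j-1,m+1}$ is controlled. Linearizing the second relation in \eqref{gauss}, and using \eqref{LX}, we get
\begin{gather*}
\cof DX:Dg+\cof'(DX)[D\eta]:D\F(X)=n(X)\cof DX:D\eta+\mathcal J\,\nabla n(X)\cdot\eta,\\
\curl\big(DX^Tg-D\F(X)^T\eta\big)=0 .
\end{gather*}
Up to $O(\delta)$, the matrices $DX-I$ and $D\F(X)$ are multiples of $e_r\otimes e_r$. A determinant is linear in its radial column, and the curl of a field $\phi\,e_r$ involves only $\nabla_\perp\phi$. So these large coefficients multiply only angular derivatives, and
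\[
\|\nabla\cdot g-n\nabla\cdot\eta\|_{j-1,m}+\|\curl g\|_{j-1,m}\le C\delta\big(\|g\|_{j,m}+\mathcal Z\big)+\text{controlled}.
\]
By \eqref{divcurl}, $\|g\|_{j,m}\le C\mathcal Z+\text{controlled}$. Taking the divergence of the equation, we deduce
\[
\|(\nabla\cdot\eta)''+n\nabla\cdot\eta\|_{j-1,m}\le C\delta\mathcal Z+\text{controlled}.
\]
This is a harmonic oscillator at each point, and the commutators of $n$ with $\nabla^{j-1}$ are controlled.

For the curl, \eqref{structM} shows that $\mathbf c-\eta'$ is parallel to $e_r$, up to $O(\delta)(\eta,\eta')$. With \eqref{kelvin}, this gives
\[
\|\curl\eta'\|_{j-1,m}\le C\delta\mathcal Z+C\int_\tau^{\tau_1}\bar\tau^{-3}\mathcal Z\,d\bar\tau+\text{controlled}.
\]
We integrate once more to bound $\curl\eta$, and apply \eqref{divcurl} to $\eta$ and $\eta'$. For small $\delta$ we obtain
\[
\mathcal Z(\tau)\le C\int_\tau^{\tau_1}(\delta+\bar\tau^{-2})\mathcal Z\,d\bar\tau+\text{controlled}.
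\]
Since $\delta\tau_1\le1$, the Gr\"onwall lemma shows that $\mathcal Z$ is controlled. The case $j=k$ is the proposition.
\end{proof}

\subsection{Identification of the limit: proof of Theorem \ref{th2}}

\emph{An exact solution.}
Take $\mu=2C_1+k+3$, and apply Proposition \ref{wkb} with $\mu+k$ in place of $\mu$, so that $\|\mathcal R\|_{k,0}\le C\tau^{-\mu}$. The map $X+\delta\eta$ solves \eqref{red} if and only if
\[
\dd^2\eta+L_X\eta=-\mathcal R-\mathcal Q(\eta),\qquad\mathcal Q(\eta)=\delta^{-1}\big(\F(X+\delta\eta)-\F(X)\big)-L_X\eta .
\]
By Cauchy's estimates, $\|\mathcal Q(\eta)\|_{k,0}\le C\delta\tau^k\|\eta\|^2_{k,0}$, with the corresponding Lipschitz bound. On a ball $\{\|\eta\|_{k,0}\le C\tau^{C_1-\mu}\}$, this is at most $C\delta\tau^{-\mu}$. For small $\delta$, Proposition \ref{lin} and the contraction principle provide a solution $\eta$.

We write $X+\delta\eta=a+\delta\xi^\eps$. Then, uniformly on $\bar\Omega$ and for $\tau\in[\tau_*,\tau_1]$,
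\begin{equation}\label{asym}
|\xi^\eps-b\sin(\omega\tau)e_r|+|\p_\tau\xi^\eps-\omega b\cos(\omega\tau)e_r|\le C/\tau .
\end{equation}
Equation \eqref{red} is autonomous. Hence, with $T=t_1/2$,
\[
\mathbf X(t)=e^{t\Lambda\Sk}\big(a+\delta\xi^\eps(\tau_*+t/\delta)\big),\qquad0\le t\le T,
\]
is a family of diffeomorphisms solving Newton's equations. The push-forward $f_\eps$ of $\nee$ by $(\mathbf X,\p_t\mathbf X)$ is a monokinetic solution of \eqref{VP}.

\medskip\noindent\emph{The data are cold.}
On bounded intervals of $\tau$, the pair $(\xi^\eps,\p_\tau\xi^\eps)$ is bounded in $H^k$, and $\p_\tau^2\xi^\eps+L\xi^\eps$ tends to $0$. Along subsequences, the pair converges in $H^{k-1}$ to a solution $\xi$ of $\xi''+L\xi=0$ that satisfies \eqref{asym} for all $\tau\geq\tau_*$.

There is only one such solution. Indeed, the difference of two of them tends to $0$ as $\tau\to\infty$, while its energy is conserved and its projection by $\PP$ is affine in $\tau$. So the whole family converges. For the same reason $\xi$ does not depend on $k$. Since the linear flow preserves each $H^k$, $\xi$ is smooth. Moreover $\PP\xi$ is affine in $\tau$ and tends weakly to $0$ by \eqref{asym}, so $\PP\xi=0$.

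We set $\xi^\init=\xi(\tau_*)$ and $u^\init=V+\xi'(\tau_*)$. Then $\PP u^\init=V$. We apply Lemma \ref{compare} to $\mathbf X(0)$, for which $\mathcal H=0$. Together with the convergence just proved, it gives \eqref{cold}.

\medskip\noindent\emph{The limit.}
By \eqref{asym}, $\mathbf X=e^{t\Lambda\Sk}a+O(\delta)$ and $\p_t\mathbf X=e^{t\Lambda\Sk}(V+\p_\tau\xi^\eps)+O(\delta)$ uniformly. Thus $\rho_\eps\to\nee$. For a test field $\Theta$,
\[
\iint J_\eps\cdot\Theta\,dx\,dt=\iint\nee\,e^{t\Lambda\Sk}\big(V+\delta\p_t\xi^\eps\big)\cdot\Theta\big(t,e^{t\Lambda\Sk}a\big)\,da\,dt+O(\delta).
\]
The term $\delta\p_t\xi^\eps$ disappears after an integration by parts. The map $a\mapsto e^{t\Lambda\Sk}a$ preserves $\nee$, and $e^{t\Lambda\Sk}V(a)=V(e^{t\Lambda\Sk}a)$. So the limit is $\iint\nee V\cdot\Theta$, which proves ii).

\medskip\noindent\emph{Smooth data.}
For fixed $\eps$, we apply Proposition \ref{stab} to $\mathbf X$, with $U=0$. The error $\mathcal E$ vanishes in $\Omega$, and it is bounded and Lipschitz. So we can take $\varrho=0$, and $\mathcal H(t)\le C_\eps\mathcal H(0)$. If the monokinetic datum is mollified in $(x,v)$ at a small enough scale, $\sup_t\mathcal H$ is as small as we wish. Then i) and ii) hold for every solution with these data. \qed

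\appendix
\section{Construction of the approximate solution}

We prove Proposition \ref{wkb} by a nonlinear WKB expansion in the spirit of \cite{Wh,AM}.

\paragraph{Formal series.}
We use formal power series in $h=\delta/t$, with the rule $t\p_th=-h$. The coefficients are axisymmetric functions of $(t,a,\theta)\in(0,1]\times\bar\Omega\times\R$. They are trigonometric polynomials in $\theta$, whose non constant harmonics are supported in $\Sigma$. All their derivatives $(t\p_t)^i\nabla^j$ are bounded in $\|\cdot\|_{L^\infty,1}$.

We denote by $\langle\cdot\rangle_\theta$ the mean in $\theta$, and by a tilde the remaining part. The symbol ``reg'' stands for such a series whose coefficient of order $j$ depends only on the coefficients of order at most $j$ of the unknowns. We look for
\[
X=\bar X+th\,\xi,\qquad\bar X=a+ty,\qquad\theta=\frac{\omega+\psi}h,\qquad\varphi=\bar\varphi+h\tilde\varphi .
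\]
Here $y$, $\psi$ and $\bar\varphi$ do not depend on $\theta$, and $\xi$ has zero mean. The terms of order zero are $y_0=0$, $\psi_0=0$ and $\xi_0=b\sin\theta\,e_r$. Derivatives act by
\[
D=\nabla+h^{-1}\mathbf k\,\p_\theta,\qquad\p_\tau=\varpi\p_\theta+h\,t\p_t,\qquad\mathbf k=\nabla(\omega+\psi),\quad\varpi=\omega+(1+t\p_t)\psi .
\]
With $u=\delta^{-1}\dd X$, we impose Kelvin's theorem and Gauss's law:
\begin{gather}
\M^Tu=V+D\varphi,\label{K}\\
\cof DX:D\dd^2X+\mathcal J\,n(X)=n.\label{G}
\end{gather}
The time derivative of \eqref{K} is $\M^T\dd^2X=-DP$, where $P=\delta^2|u|^2/2-\delta\p_\tau\varphi=th^2\reg$. By axisymmetry, this is equivalent to
\begin{equation}\label{P}
DX^T\dd^2X=-DP .
\end{equation}
We also impose the eikonal equation $\varpi=\omega(\bar X)$, that is,
\begin{equation}\label{eik}
(1+t\p_t)\psi=\omega(a+ty)-\omega(a).
\end{equation}

\paragraph{The oscillating parts.}
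Let $G=\nabla\bar X$, $\bar\M=G+t\,\Sk\bar X\otimes\nabla\Lambda$, and $\bar u=(\p_t+\Lambda\Sk)\bar X$. On $\Sigma$, let $\kappa=G^{-T}\mathbf k$, which equals $\bar\M^{-T}\mathbf k$ by axisymmetry. Let $e=\pm\kappa/|\kappa|$, with $e=e_r$ at order zero. We write $\xi=\beta e+\xi^\perp$ with $\xi^\perp\cdot e=0$.

We have $\M=\bar\M+t\,\xi_\theta\otimes\mathbf k+th\reg$ and $u=\bar u+\varpi\xi_\theta+h\reg$. The oscillating part of \eqref{K} therefore reads
\begin{equation}\label{Kosc}
\xi^\perp=h\reg,\qquad\tilde\varphi_\theta=\varpi\frac{\kappa\cdot\xi_\theta}{|\kappa|^2}+t\,\widetilde{\xi_\theta\cdot u}+h\reg .
\end{equation}
Let $\nabla_x$ be the derivative with respect to $\bar X$ at fixed $\theta$, and $\Div=\kappa\cdot\p_\theta+h\nabla_x\cdot$. Then $DX\,G^{-1}=I+t\,\xi_\theta\otimes\kappa+th\nabla_x\xi$. Moreover $\dd^2X-th\,\dd^2\xi=th^2\reg$ does not depend on $\theta$. The determinant is affine with respect to the matrices of the form $\,\cdot\otimes\kappa$. Dividing \eqref{G} by $\det G$ and using \eqref{eik}, we obtain
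\begin{equation}\label{Gexp}
n(\bar X)-\frac n{\det G}+t\Div\big(\dd^2\xi+\varpi^2\xi\big)+t^2h\,\mathsf q=th^2\reg .
\end{equation}
Here $\mathsf q$ is quadratic in $\xi$, $\dd^2\xi$ and their derivatives, with coefficients independent of $\theta$. Also
\[
\dd^2\xi=\varpi^2\xi_{\theta\theta}+h\big(2\varpi\,t\p_t+(t\p_t\varpi)+2t\varpi\Lambda\Sk\big)\xi_\theta+h^2\reg .
\]
Let $\beta^{(1)}$ be the part of $\beta$ on the harmonics $\pm1$. The higher harmonics of \eqref{Gexp} give
\begin{equation}\label{high}
\beta-\beta^{(1)}=h\reg .
\end{equation}
We substitute $\xi=\beta^{(1)}e+h\reg$ in the first harmonic of \eqref{Gexp}. A product of two first harmonics has no first harmonic, so $\mathsf q$ contributes only to the remainder. Moreover $\kappa\cdot\p_te=\kappa\cdot\Sk e=0$. We are left with
\begin{equation}\label{amp}
t\p_tc=h\reg,\qquad\text{where }c=\sqrt\varpi\,\beta^{(1)} .
\end{equation}

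\paragraph{The mean parts.}
Let $\bar P=\langle P\rangle_\theta$, and let $\bar A$ be the matrix $A$ associated with $\bar X$. By \eqref{Gexp}, the mean of \eqref{G} can be written as
\begin{equation}\label{Gmean}
n(\bar X)\det G-\nabla\cdot(\bar A\nabla\bar P)=\bar m,
\end{equation}
with a series $\bar m=n+th\reg$. For a density $m$ on $\Omega$, set $\mathcal P(X,m)=(\Pext+\Gamma\star X_\#(m\mathbf 1_\Omega))\circ X$. This map is analytic near $(\id,n)$ by \eqref{neu}, so it acts on formal series. Instead of \eqref{Gmean}, we impose
\begin{equation}\label{M}
\nabla\mathcal P(\bar X,\bar m)=\nabla\bar P\quad\text{in }\Omega .
\end{equation}
This implies \eqref{Gmean}, by applying $\nabla\cdot\bar A$, and it includes the matching with the field outside the cloud. At order $j$, \eqref{M} says that $Ly_j$ is a gradient determined by the lower orders.

Finally, the mean of \eqref{K} is
\begin{equation}\label{Kmean}
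\bar\M^T\bar u+t\langle c^2\rangle_\theta\,\mathbf k+th\reg=V+\nabla\bar\varphi .
\end{equation}

\paragraph{The recursion.}
At order zero, \eqref{Kmean} is solvable for $\bar\varphi_0$ by \eqref{balance}, \eqref{Kosc} defines $\tilde\varphi_0$, and the other equations hold. Let $j\geq1$, and suppose that the lower orders are known.

Equations \eqref{Kosc} and \eqref{high} give $\xi_j^\perp$ and the higher harmonics of $\beta_j$. Equation \eqref{amp} becomes $(t\p_t-j)c_j=\text{known}$. Its solution with $c_j|_{t=1}=0$ is bounded on $(0,1]$. By Lemma \ref{lemL}, \eqref{M} gives $\PP^\perp y_j$.

It remains to find $W_j=\PP y_j$ and $\psi_j$. We apply $\PP$ to \eqref{Kmean}. Modulo gradients, we may replace $(\nabla y_j)^TV$ by $-(\nabla V)^Ty_j$, and $\langle c_0^2\rangle_\theta\nabla\psi_j$ by $-\psi_j\nabla\langle c_0^2\rangle_\theta$. Then no derivative in $a$ falls on the unknowns. The time derivative appears through
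\[
\big(I+t\,\PP\,\nabla\Lambda\otimes\Sk a\big)(t\p_t+1-j)W_j,
\]
and all the other terms carry a factor $t$. On axisymmetric fields the operator $\PP\,\nabla\Lambda\otimes\Sk a$ has square zero, so the first factor is invertible. Together with \eqref{eik}, we obtain
\[
(t\p_t+1-j)(W_j,\psi_j)=t\,\mathcal B(t)(W_j,\psi_j)+t\times\text{known},
\]
where $\mathcal B(t)$ is polynomial in $t$ and bounded for each norm $\|\cdot\|_{H^i,1}$. We solve with zero data at $t=1$. By the Gr\"onwall lemma, the solution is bounded by $Ct^{j-1}\int_t^1\bar t^{\,1-j}d\bar t\le C$. The equations bound the derivatives $t\p_t$. Then $\xi_j$, $\bar\varphi_j$ (with zero integral) and $\tilde\varphi_j$ follow.

The equations and the normalizations are invariant under
\[
(h,\theta,\xi,\tilde\varphi)\mapsto(-h,-\theta,-\xi,-\tilde\varphi),
\]
and so are the terms of order zero. By uniqueness of the recursion, the formal solution is invariant. In particular $y_1=0$ and $\psi_1=0$.

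\paragraph{Truncation.}
We truncate the unknowns at a large order $\ell$, and substitute $h=\delta/t$ and $\theta=(\omega+\psi)/h$. The constants below depend on $\ell$ only through terms of higher order in $h$. Taking $\tau_*$ large thus makes them independent of $\ell$. Since $\theta=\omega\tau+O(h)$ and $y=O(h^2)$, we get a), with $\zeta=\xi_\theta$.

Equations \eqref{G}, \eqref{P} and \eqref{M} hold up to errors $\delta\,O(h^{\ell-C})$, with any fixed number of derivatives. On $\R^N$, consider
\[
\mathcal P(X,n)-\mathcal P(\bar X,\bar m)-\tilde P .
\]
Near $\p\Omega$ and outside $\Omega$ we have $X=\bar X$ and $\tilde P=0$. So this function tends to $0$ at infinity, and its image by $\nabla\cdot A\nabla$ is supported in $\bar\Omega$, with no surface term. By the three approximate equations, this image is $\delta\,O(h^{\ell-C})$. For $t\le t_0$ small, the series \eqref{neu} converges in the norms $\sum_i\tau^{-i}\|\nabla^i\cdot\|$ of any fixed order. It shows that the gradient of the function is $\delta\,O(h^{\ell-C})$, with a larger $C$ independent of $\ell$. Therefore
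\[
DX^T\F(X)=\nabla\mathcal P(X,n)=\nabla P+\delta\,O(h^{\ell-C})=-DX^T\dd^2X+\delta\,O(h^{\ell-C}).
\]
This is b) for $\ell$ large.

Equations \eqref{P} and \eqref{G} say that the potential $P\circ X^{-1}$ has gradient $-\dd^2X\circ X^{-1}$ and Laplacian $n-X_\#\nee$. They are invariant under a shift of $\theta$. Such a shift displaces the particles by $\delta\zeta$ and changes this potential by $\delta p_\zeta\circ X^{-1}$, where
\[
p_\zeta=\delta^{-1}P_\theta+\zeta\cdot\dd^2X=h\reg .
\]
Differentiating the two equations with respect to the shift, and using b), we get c).

By c), a) and \eqref{struct},
\[
DX^{-T}\nabla p_\zeta=\frac{n\zeta}{1+\gamma}+O(h).
\]
Hence $DX\,B_\zeta=n\zeta-\mathcal J\,DX^{-T}\nabla p_\zeta=O(h)$. So the expansions of $p_\zeta$ and $B_\zeta$ start at order $h$. Both are invariant under $(h,\theta)\mapsto(-h,-\theta)$, so their coefficients of order $h$ are odd in $\theta$. This proves d). \qed

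\end{document}
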